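\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\Sbar}{\overline{\Sigma}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Complementary Hurwitz matrices, total nonnegativity,\\ and a Routh--Hurwitz criterion for sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $f(x)=a_0x^n+a_1x^{n-1}+\cdots+a_n$ be a real polynomial with $a_0>0$, and let $M\geq2$ be an integer. Removing every $M$th column from the Toeplitz matrix of $f$ leaves a matrix $K_M(f)$, complementary to the generalized Hurwitz matrix. We prove that all zeros of $f$ lie in the sector
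\[ \left\{z\in\mathbb C: |\arg(-z)|\leq\frac{\pi}{M}\right\} \]
if and only if $K_M(f)$ is totally nonnegative. They lie in its interior if and only if the first $(M-1)(n-1)+1$ leading principal minors of $K_M(f)$ are positive. These criteria contain the Routh--Hurwitz theorem ($M=2$), the Aissen--Edrei--Schoenberg--Whitney theorem for polynomials ($M\to\infty$), and Schoenberg's sector theorem, which they turn into an equivalence. We also determine all power series for which $K_M$ is totally nonnegative, and we show that no other sector of positive aperture about the negative axis can be characterized by the nonnegativity of Toeplitz minors.
\end{abstract}

\section*{Introduction}

Two classical theorems translate the position of the zeros of a real polynomial
\begin{equation}\label{poly}
f(x)=a_0x^n+a_1x^{n-1}+\cdots+a_n,\qquad a_0>0,
\end{equation}
into the signs of determinants whose entries are the coefficients themselves. Put $a_m=0$ for $m<0$ and $m>n$, and form the Toeplitz matrix and the generalized Hurwitz matrices
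\[ T(f)=(a_{j-i})_{i,j\geq1},\qquad H_M(f)=(a_{Mj-i})_{i,j\geq1}. \]
A matrix is \emph{totally nonnegative} if none of its minors is negative. The first theorem deals with the half-plane. Its strict form is due to Routh \cite{Routh} and Hurwitz \cite{Hurwitz}, and its weak form to Asner \cite{Asner}, Kemperman \cite{Kemperman}, and Holtz and Tyaglov \cite{HT}.

\begin{theorem}\label{RH}
The zeros of \eqref{poly} lie in the open left half-plane if and only if the first $n$ leading principal minors of $H_2(f)$ are positive. They lie in the closed left half-plane if and only if $H_2(f)$ is totally nonnegative.
\end{theorem}

The second deals with the half-line, and it holds for power series as well. We attach the same matrices to a series $F(z)=\sum_{m\geq0}a_mz^m$ as to a polynomial with coefficients $a_m$.

\begin{theorem}[Aissen--Edrei--Schoenberg--Whitney \cite{ASW,Edrei}]\label{AESW}
For a real formal power series $F$ with $a_0>0$, the matrix $T(F)$ is totally nonnegative if and only if
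\begin{equation}\label{form}
F(z)=a_0e^{\gamma z}\,\frac{\prod_\nu(1+x_\nu z)}{\prod_\nu(1-\beta_\nu z)},\qquad
\gamma\geq0,\quad \beta_\nu>0,\quad \sum_\nu|x_\nu|+\sum_\nu\beta_\nu<\infty,
\end{equation}
with all $x_\nu$ positive. The products may be finite or empty.
\end{theorem}

One would like criteria of the same kind for sectors. For an integer $M\geq2$, let
\[ \Sigma_M=\left\{z\neq0:|\arg(-z)|<\frac{\pi}{M}\right\}, \]
and let $\Sbar_M$ be its closure. Thus $\Sigma_2$ is the left half-plane, and $\Sbar_M$ shrinks to the nonpositive half-line as $M$ grows. The two results closest to this goal are one-way implications.

\begin{theorem}[Schoenberg \cite{Sch55a}]\label{Sch}
If the zeros of \eqref{poly} lie in $\Sbar_M$, then all minors of $T(f)$ of order less than $M$ are nonnegative.
\end{theorem}

\begin{theorem}[Holtz--Khrushchev--Kushel \cite{HKK}]\label{HKK}
If $H_M(f)$ is totally nonnegative, then $f(z)\neq0$ for all $z\neq0$ with $|\arg z|<\pi/M$.
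\end{theorem}

The converse of Theorem~\ref{Sch} is false (see \cite{Sch55b}). The converse of Theorem~\ref{HKK} is false for $M\geq3$, as its authors point out with some regret. The gap between total nonnegativity and the location of zeros is discussed further in \cite[Section 7]{AGT} and \cite{Dy16}; see also \cite{AW,Karp}.

The matrix $H_M(f)$ keeps every $M$th column of $T(f)$. Our starting point is that an exact criterion comes from \emph{discarding} every $M$th column. Let $K_M(f)$ be the matrix that remains when the columns $1,M+1,2M+1,\ldots$ are removed from $T(f)$. Note that $K_2(f)=H_2(f)$.

\begin{theorem}\label{mainTN}
Let $M\geq2$. All zeros of the polynomial \eqref{poly} lie in $\Sbar_M$ if and only if $K_M(f)$ is totally nonnegative.
\end{theorem}

\begin{theorem}\label{mainDet}
Let $M\geq2$ and $n\geq1$. All zeros of the polynomial \eqref{poly} lie in $\Sigma_M$ if and only if the leading principal minors of $K_M(f)$ of orders $1,2,\ldots,(M-1)(n-1)+1$ are positive.
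\end{theorem}

For $M=2$ these statements are Theorem~\ref{RH}. A set of fewer than $M$ columns must miss a residue class modulo $M$, so Theorem~\ref{mainTN} contains Theorem~\ref{Sch}. It adds to Schoenberg's inequalities a family of minors of unbounded order, and the enlarged list is sufficient as well as necessary. Letting $M\to\infty$ gives the polynomial case of Theorem~\ref{AESW}.

Algebraic tests for sectors have long been available, since they express damping requirements in control theory. They apply Sturm's theorem on a ray, or a half-plane test after a rotation of the variable, and their entries carry trigonometric factors; see \cite[Chapter IX]{Marden} and \cite{ABJ}. In Theorem~\ref{mainDet} the angle enters only through the arrangement of the coefficients.

Theorem~\ref{AESW} also extends in full.

\begin{theorem}\label{mainSeries}
Let $M\geq3$, and let $F$ be a real formal power series with $a_0>0$. The matrix $K_M(F)$ is totally nonnegative if and only if $F$ has the form \eqref{form}, where the nonzero numbers $x_\nu$ are real or come in conjugate pairs, and $|\arg x_\nu|\leq\pi/M$.
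\end{theorem}

The case $M=2$ was settled by Dyachenko \cite{Dy14}. It is exceptional, for it admits further factors such as $e^{z^2}$.

Finally, the sectors $\Sbar_M$ are the only ones for which a theorem like Theorem~\ref{mainTN} can hold. We prove this in Section~\ref{sec:obstacles}. In particular, for $M\geq3$ no choice of Toeplitz minors can make Theorem~\ref{HKK} an equivalence.

Section~\ref{sec:matrices} introduces the matrices $K_M$ and states the facts we borrow from the theory of total positivity. Sections~\ref{sec:lacunary} and~\ref{sec:signs} supply the two directions of Theorem~\ref{mainTN}. Section~\ref{sec:duality} relates $K_M$ to a generalized Hurwitz matrix. Theorems~\ref{mainTN} and~\ref{mainDet} are proved in Section~\ref{sec:main}, and Theorem~\ref{mainSeries} in Section~\ref{sec:series}.

\medskip
The proofs rest on three ingredients:
\begin{itemize}
\item a bound for the number of zeros of a lacunary polynomial in a sector;
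\item the action of a totally nonnegative matrix on perturbed cosine sequences;
\item the two Jacobi--Trudi formulas for a Schur polynomial.
\end{itemize}

\section{Complementary Hurwitz matrices}\label{sec:matrices}

Throughout, $M\geq2$ is an integer and $\ii$ is the imaginary unit. Sectors described by strict inequalities for the argument do not contain the origin. Let
\[ S_M=\{j\geq1: j\not\equiv1 \pmod M\}. \]
The $j$th smallest element of $S_M$ is $\kappa(j)=j+\lceil j/(M-1)\rceil$.

\begin{definition}
The \emph{complementary Hurwitz matrix} of a polynomial or power series with coefficients $a_0,a_1,\ldots$ is
\[ K_M=(a_{\kappa(j)-i})_{i,j\geq1}. \]
Its leading principal minor of order $p$ is denoted by $\Delta_p$, and $\Delta_0=1$.
\end{definition}

\begin{example}
For $M=3$,
\[
K_3=\begin{pmatrix}
a_1&a_2&a_4&a_5&a_7&\cdots\\
a_0&a_1&a_3&a_4&a_6&\cdots\\
0&a_0&a_2&a_3&a_5&\cdots\\
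0&0&a_1&a_2&a_4&\cdots\\
0&0&a_0&a_1&a_3&\cdots\\
\vdots&\vdots&\vdots&\vdots&\vdots&\ddots
\end{pmatrix}.
\]
\end{example}

Call a set of integers \emph{admissible} if it is disjoint from some residue class modulo $M$. A minor $\det(a_{j-i})_{i\in I,\,j\in J}$ does not change when $I$ and $J$ are translated together. Hence $K_M$ is totally nonnegative exactly when all such minors with admissible $J$ are nonnegative.

We record three more elementary facts. First, the polynomial \eqref{poly} has the same matrices as $F(z)=z^nf(1/z)$, and all our sectors are invariant under $z\mapsto1/z$. Second, replacing $F(z)$ by $F(rz)$ with $r>0$ multiplies rows and columns by positive numbers. Third,
\begin{equation}\label{product}
T(F_1F_2)=T(F_1)\,T(F_2),\qquad K_M(F_1F_2)=T(F_1)\,K_M(F_2).
\end{equation}

Let $V(y)$ be the number of sign changes in a real row vector $y$, zero entries being ignored. The following results are standard; see \cite[Chapters 1--3]{Pinkus}.

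\begin{theorem}\label{tools}
Let $A=(A_{ij})$ be a real $m\times l$ matrix.
\begin{itemize}
\item[(a)] (Schoenberg) If $A$ is totally nonnegative, then $V(yA)\leq V(y)$ for all $y\in\mathbb R^m$.
\item[(b)] (Fekete) If all minors of $A$ with consecutive rows and consecutive columns are positive, then all minors of $A$ are positive.
\item[(c)] (Whitney \cite{Whitney}) If $A$ is totally nonnegative and the entries $v_1,\ldots,v_m$ of its last column are positive, then the matrix
\[ \Bigl(A_{ij}-\frac{v_i}{v_{i+1}}A_{i+1,j}\Bigr)_{i<m,\ j<l} \]
is totally nonnegative.
\end{itemize}
\end{theorem}

Part (c) is Whitney's reduction applied $m-1$ times, with the order of the rows and of the columns reversed.

Every integer $p\geq1$ has a unique representation
\begin{equation}\label{pkr}
p=(M-1)r-(k-1),\qquad r\geq1,\quad 1\leq k\leq M-1.
\end{equation}
The $p$th \emph{special minor} $D_p(g)$ of a polynomial $g$ is the minor of $H_M(g)$ in rows $k,\ldots,k+r-1$ and columns $1,\ldots,r$.

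\begin{theorem}[Goodman--Sun {\cite[Theorem 2.1]{GS}}]\label{GS}
Let $g$ be a real polynomial of degree $N\geq M$ with positive leading coefficient. If $D_1(g),\ldots,D_N(g)$ are positive, then $H_M(g)$ is totally nonnegative.
\end{theorem}

\section{Zeros of lacunary polynomials in a sector}\label{sec:lacunary}

By Descartes' rule, a polynomial with $n$ terms has fewer than $n$ positive zeros. We show that the same bound holds in a whole sector if the exponents include a full arithmetic progression. The method, which combines the argument principle with Descartes' rule on a ray, goes back to Obreshkoff \cite{Obr} and Schoenberg \cite{Sch36}; see \cite[Section 41]{Marden}. What matters here is that the terms of the progression disappear from the imaginary part on the ray.

\begin{lemma}\label{lacunary}
Let $\Lambda$ be a finite set of nonnegative integers with least element $l_0$ and greatest element $l_1$. Suppose that $\mathcal R\cap[l_0,l_1]\subset\Lambda$ for some residue class $\mathcal R$ modulo $M$. Then a nonzero real polynomial
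\[ P(z)=\sum_{l\in\Lambda}c_lz^l \]
has at most $|\Lambda|-1$ zeros, counted with multiplicity, in the sector $|\arg z|<\pi/M$.
\end{lemma}

\begin{proof}
If $\mathcal R$ does not meet $[l_0,l_1]$, then $l_1-l_0<M$, and we replace $\mathcal R$ by the class of $l_0$. So we may fix $k\in\mathcal R\cap\Lambda$. Put
\[ d=|\Lambda\cap\mathcal R|,\qquad m=|\Lambda|-d,\qquad u_0=\frac{l_0-k}{M},\qquad u_1=\frac{l_1-k}{M}. \]
By hypothesis, $d=\lfloor u_1\rfloor-\lceil u_0\rceil+1$.

If $m=0$, then $P(z)=z^{l_0}B(z^M)$ with $\deg B\leq d-1$. The claim follows because $z^M$ is univalent in the sector.

Let $m\geq1$. By Rouch\'e's theorem, a small change of the coefficients cannot decrease the number of zeros in the open sector. We may therefore assume that all $c_l$ are nonzero. Set $\Phi(z)=z^{-k}P(z)$. The sum
\begin{equation}\label{imag}
\Im\Phi(re^{\ii\pi/M})=\sum_{l\in\Lambda\setminus\mathcal R}c_l\sin\frac{(l-k)\pi}{M}\;r^{l-k}
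\end{equation}
has exactly $m$ nonzero terms, so it vanishes for at most $m-1$ values $r>0$. A small change of $c_k$ adds a real constant to $\Phi$ and leaves \eqref{imag} unchanged. Thus we may also assume that $\Phi$ has no zeros on the ray $\arg z=\pi/M$, and hence none on the conjugate ray.

Let $\pi\psi(r)$ be a continuous branch of $\arg\Phi(re^{\ii\pi/M})$ for $0<r<\infty$. The lowest and the highest term of $\Phi$ show that $\psi$ has limits
\[ \psi(0)=u_0+n_0,\qquad \psi(\infty)=u_1+n_1,\qquad n_0,n_1\in\mathbb Z. \]
Apply the argument principle to the part of the sector between a small and a large circle. In the limit, the large arc contributes $2\pi u_1$, the small arc contributes $-2\pi u_0$, and each of the two rays contributes $\pi(\psi(0)-\psi(\infty))$. So the number of zeros in the sector is
\[ Z=u_1-u_0+\psi(0)-\psi(\infty)=n_0-n_1. \]

By \eqref{imag}, $\psi$ takes integer values at no more than $m-1$ points. Hence at most $m-1$ integers lie strictly between $\psi(\infty)$ and $\psi(0)$, and
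\[ \lceil\psi(0)\rceil-\lfloor\psi(\infty)\rfloor\leq m. \]
(If $\psi(0)\leq\psi(\infty)$, the left side is at most $1$, and the inequality holds trivially.) It follows that
\[ Z\leq m+\lfloor u_1\rfloor-\lceil u_0\rceil=m+d-1=|\Lambda|-1. \qedhere\]
\end{proof}

The lemma has an immediate consequence for Toeplitz minors with consecutive rows.

\begin{proposition}\label{solid}
Suppose that $n\geq1$ and that all zeros of \eqref{poly} lie in $\Sigma_M$. Let $J\subset\{1,\ldots,n+p\}$ be an admissible set with $p$ elements. Then
\[ \det(a_{j-i})_{1\leq i\leq p,\ j\in J}>0. \]
\end{proposition}

\begin{proof}
For $1\leq i\leq p$ we have
\[ x^{p-i}f(x)=\sum_{j=1}^{n+p}a_{j-i}\,x^{n+p-j}. \]
If the determinant vanishes, some nonzero real polynomial $q$ of degree less than $p$ has the property that all exponents of $qf$ belong to
\[ \Lambda=\{n+p-j: 1\leq j\leq n+p,\ j\notin J\}. \]
This set has $n$ elements. Since $J$ is admissible, $\Lambda$ contains all members of some residue class that lie in $[0,n+p-1]$. But $P(z)=q(-z)f(-z)$ has at least $n$ zeros in $|\arg z|<\pi/M$, contrary to Lemma~\ref{lacunary}.

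So the determinant is nonzero for every polynomial \eqref{poly} with zeros in $\Sigma_M$. Now move each zero $z_\nu$ along the segment $(1-t)z_\nu-t$, $0\leq t\leq1$. The polynomial stays real, and its zeros stay in the convex set $\Sigma_M$. The determinant therefore has the same sign as for $a_0(x+1)^n$. The Toeplitz matrix of that polynomial is a product of nonnegative bidiagonal matrices, so the sign is positive.
\end{proof}

\section{Sign changes and forbidden sectors}\label{sec:signs}

We turn to the opposite direction. The idea is that a zero of $F$ annihilates a cosine sequence, so that the image of a slightly perturbed cosine is governed by the perturbation. We first check that such a perturbation creates almost no sign changes.

\begin{lemma}\label{cosine}
Let $0<\alpha<\pi$, and let $y\in\mathbb R^L$ satisfy $|y_k-\cos k\alpha|<\sin(\alpha/2)$ for $1\leq k\leq L$. Then
\[ V(y)\leq\frac{\alpha L}{\pi}+2. \]
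\end{lemma}

\begin{proof}
Consider the disjoint open intervals of length $\alpha$ centered at the odd multiples of $\pi/2$. If $k\alpha$ lies in none of them, let $n_k$ be the integer nearest to $k\alpha/\pi$. Then $(-1)^{n_k}\cos k\alpha\geq\sin(\alpha/2)$, and so $(-1)^{n_k}y_k>0$. Otherwise, choose $n_k$ among the two integers adjacent to $k\alpha/\pi$ so that $(-1)^{n_k}y_k\geq0$.

Each interval contains at most one of the points $k\alpha$, so the sequence $n_k$ is nondecreasing. Consequently $V(y)\leq n_L-n_1\leq\alpha L/\pi+2$.
\end{proof}

Let $F(z)=\sum a_mz^m$ be an entire function with nonnegative coefficients. Let $T_L$ be the leading $L\times L$ block of $T(F)$, and put $\tau_j=\sum_{m\geq j}a_m$. For real $\alpha$ and $\phi$,
\begin{equation}\label{image}
\left|\sum_{k=1}^{j}a_{j-k}\cos(k\alpha+\phi)-\Re\Bigl(e^{-\ii(j\alpha+\phi)}F(e^{\ii\alpha})\Bigr)\right|\leq\tau_j,
\end{equation}
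because the sum equals $\Re\bigl(e^{-\ii(j\alpha+\phi)}\sum_{m<j}a_me^{\ii m\alpha}\bigr)$. Since $F$ is entire, $\tau_j^{1/j}\to0$.

\begin{proposition}\label{forbidden}
Let $F$ be a real entire function with $a_0>0$. Let $S$ be the set of positive integers in a union of $d\geq1$ distinct residue classes modulo $M$. If the columns of $T(F)$ indexed by $S$ form a totally nonnegative matrix, then $F$ has no zeros in the sector $|\arg z|<\pi d/M$.
\end{proposition}

\begin{proof}
The coefficients of $F$ are nonnegative, so $F$ has no positive zeros. Suppose that $F(re^{\ii\alpha})=0$ with $0<\alpha<\pi d/M$. After rescaling, $r=1$.

Let $u\in\mathbb R^L$ have the entries $+1,-1,+1,\ldots$ at the successive elements of $S$, and zeros elsewhere. Put $w=uT_L^{-1}$. The matrix $T_L^{-1}$ is the leading block of $T(1/F)$, and $1/F$ is analytic near the origin. Hence there is a constant $B>1$, independent of $L$, such that $|w_k|\leq B^L$ for all $k\leq L$. Define
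\[ y_k=\cos k\alpha+\eta B^{-L}w_k,\qquad \eta=\tfrac12\sin(\alpha/2). \]
By Lemma~\ref{cosine}, $V(y)\leq\alpha L/\pi+2$. By \eqref{image},
\[ \bigl|(yT_L)_j-\eta B^{-L}u_j\bigr|\leq\tau_j. \]

Fix $0<\delta<1$. For large $L$ we have $\tau_j<\eta B^{-L}$ whenever $j\geq\delta L$. So the numbers $(yT_L)_j$ with $j\in S\cap[\delta L,L]$ alternate in sign. Theorem~\ref{tools}(a) gives
\[ (1-\delta)\frac{d}{M}L-O(1)\leq\frac{\alpha L}{\pi}+2. \]
Letting $L\to\infty$ and then $\delta\to0$, we obtain $\alpha\geq\pi d/M$, a contradiction.
\end{proof}

\noindent{\bf Remark.} The case $d=1$ is Theorem~\ref{HKK}, which was proved in \cite{HKK} by means of $R$-functions. The case $d=M-1$ applies to $K_M$.

\section{Duality with generalized Hurwitz matrices}\label{sec:duality}

In this section $f$ is monic, $f(x)=\prod_{\nu=1}^n(x+x_\nu)$. We associate with it the real polynomial
\begin{equation}\label{dual}
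g(x)=\prod_{\nu=1}^n\frac{x^M-x_\nu^M}{x-x_\nu}=b_0x^N+b_1x^{N-1}+\cdots+b_N,\qquad N=(M-1)n.
\end{equation}
The zeros of $g$ are the numbers $\omega^jx_\nu$ with $1\leq j\leq M-1$, where $\omega=e^{2\pi\ii/M}$. For $M=2$ we have $g=f$.

Let $e_m$, $h_m$ and $s_\lambda$ be the elementary, complete and Schur symmetric polynomials in $x_1,\ldots,x_n$, so that $a_m=e_m$. We use the classical formulas \cite[Section I.3]{Macdonald}
\begin{equation}\label{JT}
s_\lambda=\det(h_{\lambda_t-t+u})_{t,u}=\det(e_{\lambda'_t-t+u})_{t,u},
\end{equation}
where $\lambda'$ is the conjugate partition.

\begin{lemma}\label{duality}
Write $p\geq1$ in the form \eqref{pkr}, and let $\lambda$ be the partition with parts $\lambda_t=p-(t-1)(M-1)$, $1\leq t\leq r$. Then
\[ \Delta_p(f)=s_\lambda=D_p(g). \]
\end{lemma}

\begin{proof}
We have $\lambda'_t=\lceil(p+1-t)/(M-1)\rceil$ for $1\leq t\leq p$. In the second determinant of \eqref{JT}, substitute $t=p+1-j$ and $u=p+1-i$. The entry becomes $e_{\kappa(j)-i}$, so $s_\lambda=\Delta_p(f)$.

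In the first determinant, substitute $t=r+1-j$ and $u=r+k-i$. This gives
\[ s_\lambda=\det(h_{Mj-i})_{k\leq i\leq k+r-1,\ 1\leq j\leq r}. \]
On the other hand,
\[ \sum_mb_mz^m=\prod_{\nu=1}^n(1-x_\nu^Mz^M)\cdot\sum_mh_mz^m. \]
Thus each column of $(b_{Mj-i})_{i,j\geq1}$ is the corresponding column of $(h_{Mj-i})_{i,j\geq1}$ plus a linear combination of earlier columns. The two matrices have the same minors in the columns $1,\ldots,r$, so $s_\lambda=D_p(g)$.
\end{proof}

The last of these minors factor completely. For $M=2$ the result is Orlando's formula \cite{Orlando}.

\begin{corollary}\label{orlando}
For $0\leq c\leq M-1$,
\[ \Delta_{(M-1)(n-1)+c}(f)=a_n^c\prod_{\mu<\nu}\frac{x_\mu^M-x_\nu^M}{x_\mu-x_\nu}. \]
\end{corollary}

\begin{proof}
The partition in Lemma~\ref{duality}, padded with a zero if $c=0$, satisfies $\lambda_t+n-t=M(n-t)+c$ for $1\leq t\leq n$. In the formula $s_\lambda=\det(x_\nu^{\lambda_t+n-t})/\det(x_\nu^{n-t})$, the numerator is therefore $(x_1\cdots x_n)^c$ times the Vandermonde determinant of $x_1^M,\ldots,x_n^M$.
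\end{proof}

\section{Main results}\label{sec:main}

We can now prove the two criteria for polynomials.

\begin{proof}[Proof of Theorem~\ref{mainTN}]
If $K_M(f)$ is totally nonnegative, apply Proposition~\ref{forbidden} to $F(z)=z^nf(1/z)$, with $S=S_M$ and $d=M-1$. Every nonzero zero of $f$ then satisfies $|\arg z|\geq\pi-\pi/M$. So all zeros lie in $\Sbar_M$.

Conversely, suppose that the zeros lie in $\Sbar_M$. Fix $L\geq2$. For $\varepsilon>0$ let
\[ f_\varepsilon(x)=(x+\varepsilon)^L(1+\varepsilon x)^Lf(x+\varepsilon)=\sum_ma_m^\varepsilon\,x^{n+2L-m}. \]
This polynomial has degree $n+2L$, and its zeros lie in $\Sigma_M$. As $\varepsilon\to0$, we have $f_\varepsilon\to x^Lf$, that is, $a^\varepsilon_{L+m}\to a_m$ for every integer $m$. Consider the finite matrix
\[ W_\varepsilon=(a^\varepsilon_{L+j-i}),\qquad 1\leq i\leq L,\quad j\in S_M\cap[1,L]. \]

Take a minor of $W_\varepsilon$ with consecutive rows $i_0+1,\ldots,i_0+p$ and column set $J$. It equals the minor of $T(f_\varepsilon)$ with rows $1,\ldots,p$ and column set $J+L-i_0$. The latter set is admissible and lies in $[1,2L]$, so the minor is positive by Proposition~\ref{solid}. By Theorem~\ref{tools}(b), all minors of $W_\varepsilon$ are positive.

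Letting $\varepsilon\to0$, we see that the block of $T(f)$ with rows $1,\ldots,L$ and columns $S_M\cap[1,L]$ is totally nonnegative. Since $L$ is arbitrary, $K_M(f)$ is totally nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainDet}]
We may assume that $a_0=1$, and we use the notation of Section~\ref{sec:duality}.

Suppose that the zeros lie in $\Sigma_M$. For $p\leq N=(M-1)n$ we have $\kappa(p)\leq n+p$. Proposition~\ref{solid}, applied to $J=\{\kappa(1),\ldots,\kappa(p)\}$, gives
\begin{equation}\label{allDelta}
\Delta_p(f)>0,\qquad 1\leq p\leq N.
\end{equation}

Conversely, suppose that $\Delta_p(f)>0$ for $1\leq p\leq(M-1)(n-1)+1$. For $n=1$ this says $a_1>0$, and there is nothing more to prove. Let $n\geq2$, so that $N\geq M$. Corollary~\ref{orlando} with $c=0$ and $c=1$ shows that $a_n>0$. In particular, no $x_\nu$ vanishes. The same corollary then yields \eqref{allDelta}.

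By Lemma~\ref{duality}, the special minors $D_1(g),\ldots,D_N(g)$ are positive. They remain positive for every monic real polynomial $\tilde g$ of degree $N$ close to $g$. By Theorems~\ref{GS} and~\ref{HKK}, no such $\tilde g$ has a zero in $|\arg z|<\pi/M$. A zero of $g$ on a boundary ray could be moved into this sector together with its conjugate. Hence $g$ has no zeros in the closed sector $|\arg z|\leq\pi/M$.

If $|\arg x_\nu|\geq\pi/M$ for some $\nu$, then $\omega^jx_\nu$ lies in that closed sector for some $j$ with $1\leq j\leq M-1$. But $\omega^jx_\nu$ is a zero of $g$. Therefore $|\arg x_\nu|<\pi/M$ for all $\nu$, and the zeros $-x_\nu$ of $f$ lie in $\Sigma_M$.
\end{proof}

The proof also shows that the strict form of Theorem~\ref{HKK} is an equivalence for the polynomials \eqref{dual}.

\begin{corollary}
Let $g$ be given by \eqref{dual}, with $n\geq2$. The special minors $D_1(g),\ldots,D_N(g)$ are positive if and only if $g$ has no zeros in the closed sector $|\arg z|\leq\pi/M$, origin included.
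\end{corollary}

\begin{proof}
If the special minors are positive, then \eqref{allDelta} holds by Lemma~\ref{duality}, and we have just seen that $g$ has no such zeros. If $g$ has no such zeros, the last paragraph of the preceding proof shows that the zeros of $f$ lie in $\Sigma_M$. Now use \eqref{allDelta} and Lemma~\ref{duality}.
\end{proof}

The special minors are products of the leading coefficients in the generalized Euclidean algorithm of \cite{HKK}. That algorithm, run on $g$, therefore plays the part of Routh's scheme for the sector $\Sigma_M$.

\begin{example}
Let $M=3$ and $n=3$. The zeros of $a_0x^3+a_1x^2+a_2x+a_3$ lie within an angle less than $\pi/3$ of the negative axis if and only if the five numbers
\begin{gather*}
\Delta_1=a_1,\qquad \Delta_2=a_1^2-a_0a_2,\qquad \Delta_3=a_1^2a_2-a_0a_2^2-a_0a_1a_3,\\
\Delta_4=a_1^2a_2^2-a_0a_2^3-a_1^3a_3,\qquad \Delta_5=a_3\Delta_4
\end{gather*}
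are positive. For $f(x)=x^3+bx^2+bx+1$ they are
\[ b,\qquad b(b-1),\qquad b(b^2-b-1),\qquad b^3(b-2),\qquad b^3(b-2). \]
So the criterion reads $b>2$, in agreement with the factorization $f(x)=(x+1)(x^2+(b-1)x+1)$.
\end{example}

\section{Complementary Hurwitz matrices of power series}\label{sec:series}

This section proves Theorem~\ref{mainSeries}, so $M\geq3$ from here to the end of the section. We first remove the poles, following the method of Aissen, Schoenberg and Whitney \cite{ASW}. The main work is to identify the entire function that remains.

\begin{lemma}\label{poles}
Let $F$ be a real formal power series with $a_0>0$ such that $K_M(F)$ is totally nonnegative. Then $F$ has a positive radius of convergence. If this radius is finite and equals $1/\beta$, then $K_M\bigl((1-\beta z)F\bigr)$ is totally nonnegative.
\end{lemma}

\begin{proof}
Since $M\geq3$, any two columns form an admissible set. Hence
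\[ a_m\geq0,\qquad a_1a_m\geq a_0a_{m+1},\qquad a_m^2\geq a_{m-1}a_{m+1}. \]
So either $F$ is a polynomial, or all $a_m$ are positive and the ratios $a_{m+1}/a_m$ decrease to a limit $\beta\geq0$. This proves the first claim.

Let $\beta>0$. Take the rows $1,\ldots,L+1$ of $T(F)$, the columns in $S_M\cap[1,L]$, and one further column $l\in S_M$. Divide the last column by $a_l$ and let $l\to\infty$. We obtain a totally nonnegative matrix whose last column is $(\beta^{-i})_i$. By Theorem~\ref{tools}(c), the matrix
\[ (a_{j-i}-\beta a_{j-i-1}),\qquad 1\leq i\leq L,\quad j\in S_M\cap[1,L], \]
is totally nonnegative. These matrices exhaust $K_M\bigl((1-\beta z)F\bigr)$.
\end{proof}

The next lemma compares the size of an entire function on two rays. Let $\mathcal T$ be the set of numbers $t=\pi l/q$ with integers $0<2l<q$ and $\gcd(q,M)=1$. It is dense in $(0,\pi/2)$.

\begin{lemma}\label{rays}
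Let $F$ be a real entire function with $a_0>0$ such that $K_M(F)$ is totally nonnegative. Let $t\in\mathcal T$ and $0<\alpha<(\pi+t)/3$. Then there is a constant $C$ such that
\[ |F(-re^{\ii t})|\leq C\,|F(re^{\ii\alpha})|\qquad\text{for all } r>0. \]
\end{lemma}

\begin{proof}
Let $t=\pi l/q$ as above, and put
\[ v_j=\cos\bigl(j(\pi+t)+\phi\bigr)=(-1)^j\cos(jt+\phi). \]
The sequence $|v_j|$ has period $q$, so we can choose $\phi$ with $\sigma=\min_j|v_j|>0$.

We count the sign changes of $v_j$ along $S_M$. Call the step from $j$ to $j+1$ \emph{quiet} if $v_jv_{j+1}>0$, that is, if $\cos(jt+\phi)$ changes sign there. The pattern of quiet steps has period $q$, and each period contains $l$ of them. No two are adjacent, because $2t<\pi$.

Deleting $v_j$ lowers the number of sign changes by two if neither step adjacent to $j$ is quiet. Otherwise it leaves that number unchanged. The first case occurs for $q-2l$ residues $j$ modulo $q$. The deleted indices $j\equiv1\pmod M$ are pairwise nonadjacent, and they run cyclically through all residues modulo $q$. So the number of sign changes of $v_j$ along $S_M\cap[1,L]$ is
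\begin{equation}\label{density}
\left(\frac{q-l}{q}-\frac{2(q-2l)}{Mq}\right)L+O(1)\;\geq\;\frac{q+l}{3q}\,L-O(1)\;=\;\frac{\pi+t}{3\pi}\,L-O(1).
\end{equation}

Put $\eta=\frac12\sin(\alpha/2)$. We claim that $C=1/(\eta\sigma)$ works. It does not depend on $F$, so by rescaling it suffices to treat $r=1$. Write $F(-e^{\ii t})=Re^{\ii\chi}$ with $R\geq0$, and suppose that $\eta\sigma R>|F(e^{\ii\alpha})|$. Let
\[ y_k=\cos k\alpha+\eta\cos\bigl(k(\pi+t)+\phi+\chi\bigr),\qquad 1\leq k\leq L. \]
By \eqref{image},
\[ |(yT_L)_j-\eta Rv_j|\leq|F(e^{\ii\alpha})|+2\tau_j. \]
Thus $(yT_L)_j$ has the sign of $v_j$ for all $j\geq j_0$, where $j_0$ does not depend on $L$. Combining \eqref{density}, Theorem~\ref{tools}(a) and Lemma~\ref{cosine}, and letting $L\to\infty$, we get $(\pi+t)/3\leq\alpha$. This is a contradiction.
\end{proof}

We shall use Hadamard's factorization theorem, the Phragm\'en--Lindel\"of principle and the Blaschke condition for a half-plane; see \cite{Boas}.

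\begin{proposition}\label{entire}
Let $F$ be a real entire function with $a_0>0$ such that $K_M(F)$ is totally nonnegative. Then
\[ F(z)=a_0e^{\gamma z}\prod_\nu(1+x_\nu z),\qquad \gamma\geq0,\quad |\arg x_\nu|\leq\frac{\pi}{M},\quad \sum_\nu|x_\nu|<\infty. \]
\end{proposition}

\begin{proof}
Denote the zeros of $F$ by $-1/x_\nu$. By Proposition~\ref{forbidden}, $|\arg x_\nu|\leq\pi/M\leq\pi/3$.

\smallskip
\emph{Step 1: $F$ has finite order.} For $0\leq s<M$, let $F_s(w)=\sum_ma_{Mm+s}w^m$. The matrix $T(F_s)$ is the submatrix of $T(F)$ with rows $Mi-s$ and columns $Mj$, so it is totally nonnegative. If $F_s\not\equiv0$, Theorem~\ref{AESW} applies to $F_s$ divided by a suitable power of $w$. As $F_s$ is entire, it is of exponential type. Since $F(z)=\sum_sz^sF_s(z^M)$, we obtain
\[ \log|F(z)|\leq C(1+|z|)^M. \]

\smallskip
\emph{Step 2: $\sum|x_\nu|<\infty$.} By Hadamard's theorem,
\[ F(z)=e^{Q_0(z)}\prod_\nu E(-x_\nu z),\qquad E(w)=(1-w)\exp\Bigl(w+\cdots+\frac{w^M}{M}\Bigr), \]
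where $\deg Q_0\leq M$ and $\sum|x_\nu|^{M+1}<\infty$. If $\Re z\geq0$ and $z\neq0$, the points $w=-x_\nu z$ satisfy $|\arg w|\geq\pi/6$. For such $w$ we have $\bigl|\log|E(w)|\bigr|\leq C|w|^{M+1}$. Consequently the function
\[ G(z)=\frac{F(-z)}{F(z)} \]
is analytic in the closed right half-plane, and $\log|G(z)|\leq C(1+|z|)^{M+1}$ there.

On the imaginary axis, $|G|=1$. For $t\in\mathcal T$ we have $t<(\pi+t)/3$, so Lemma~\ref{rays} with $\alpha=t$ shows that $G$ is bounded on the rays $\arg z=\pm t$. Finitely many of these rays cut the half-plane into sectors of opening less than $\pi/(M+1)$. By the Phragm\'en--Lindel\"of principle, $G$ is bounded in the half-plane.

The zeros $1/x_\nu$ of $G$ therefore satisfy the Blaschke condition, which reads
\[ \sum_\nu\frac{\Re x_\nu}{1+|x_\nu|^2}<\infty. \]
The $x_\nu$ are bounded and $\Re x_\nu\geq|x_\nu|/2$. Hence $\sum|x_\nu|<\infty$.

\smallskip
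\emph{Step 3: the exponential factor.} We can now write $F=a_0e^Q\Pi$, where $\Pi(z)=\prod(1+x_\nu z)$ and $Q$ is a real polynomial with $Q(0)=0$. On every ray outside $\Sbar_3$ we have $\log|\Pi(z)|=O(|z|)$.

Suppose that $Q$ has degree $d\geq2$ and leading coefficient $b$. Apply Lemma~\ref{rays} with $t\in\mathcal T\cap(\pi/3,\pi/2)$. Both rays lie outside $\Sbar_3$. Taking logarithms, dividing by $r^d$ and letting $r\to\infty$, we find
\begin{equation}\label{indicator}
b\cos d(\pi+t)\leq b\cos d\alpha.
\end{equation}
By continuity, \eqref{indicator} holds whenever $\pi/3\leq t\leq\pi/2$ and $0\leq\alpha\leq(\pi+t)/3$.

If $d\geq3$, one of the choices $\alpha=0$ and $\alpha=\pi/d$ makes the right side equal to $-|b|$. Then $|\cos dt|=1$ on an interval, which is impossible. If $d=2$, then \eqref{indicator} says that $b\cos2\alpha$ has a local minimum at $\alpha=t$ for every $t\in(\pi/3,\pi/2)$. This is impossible too.

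Thus $Q(z)=\gamma z$. Finally, $F(r)\geq a_0$ and $\log\Pi(r)=o(r)$ as $r\to+\infty$, so $\gamma\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainSeries}]
Suppose that $F$ has the stated form. Let $P$ be a finite product of factors $1+x_\nu z$ that is closed under conjugation, and let
\[ U(z)=\frac{a_0e^{\gamma z}}{\prod_\nu(1-\beta_\nu z)}. \]
The matrix $K_M(P)$ is totally nonnegative by Theorem~\ref{mainTN}, and $T(U)$ is totally nonnegative by Theorem~\ref{AESW}. By \eqref{product} and the Cauchy--Binet formula, so is $K_M(UP)$. As $P$ exhausts the numerator, the coefficients of $UP$ converge to those of $F$. Hence $K_M(F)$ is totally nonnegative.

Conversely, suppose that $K_M(F)$ is totally nonnegative. Put $F^{(0)}=F$. As long as $F^{(k)}$ is not entire, let $1/\beta_{k+1}$ be its radius of convergence and put
\[ F^{(k+1)}=(1-\beta_{k+1}z)F^{(k)}. \]
By Lemma~\ref{poles}, all the matrices $K_M(F^{(k)})$ are totally nonnegative. The coefficient of $z$ in $F^{(k)}$ is $a_1-a_0(\beta_1+\cdots+\beta_k)$, so $\sum\beta_\nu\leq a_1/a_0$.

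Let $F^*=F\prod_\nu(1-\beta_\nu z)$. The matrix $K_M(F^*)$ is totally nonnegative, by a passage to the limit if the process is infinite. We claim that $F^*$ is entire. This is clear if the process stops. Otherwise,
\[ F^*=F^{(k)}\prod_{\nu>k}(1-\beta_\nu z) \]
has radius of convergence at least $1/\beta_{k+1}$, and $\beta_{k+1}\to0$. Proposition~\ref{entire}, applied to $F^*$, completes the proof.
\end{proof}

\section{Sectors that admit no criterion}\label{sec:obstacles}

It remains to ask whether some other selection of Toeplitz minors could describe a sector whose half-angle is not of the form $\pi/M$. The answer is no, even if the selection is infinite and is allowed to depend on the degree. By a \emph{family of minors} we mean a collection of pairs $(I,J)$ of finite sets of row and column indices with $|I|=|J|$.

\begin{theorem}\label{only}
Let $0<\theta<\pi$ and $n\geq2$. The following are equivalent.
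\begin{itemize}
\item[(a)] There is a family of minors with this property: a polynomial \eqref{poly} of degree $n$ has all its zeros in the closed sector $|\arg(-z)|\leq\theta$, origin included, if and only if all minors of $T(f)$ in the family are nonnegative.
\item[(b)] $\theta=\pi/M$ for an integer $M\geq2$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{mainTN} shows that (b) implies (a). For the converse, consider
\[ f_t(x)=x^{n-2}(x^2+2x\cos t+1),\qquad 0<t<\pi. \]
Its zeros lie in the sector exactly when $t\leq\theta$. Up to a shift of the columns, $T(f_t)$ is part of the tridiagonal matrix with $2\cos t$ on the diagonal and $1$ on the two adjacent diagonals.

Take a minor of a tridiagonal matrix with rows $i_1<\cdots<i_p$ and columns $j_1<\cdots<j_p$. If $i_s\neq j_s$, the submatrix is block triangular with the entry $(i_s,j_s)$ as a diagonal block. A principal minor splits in the same way at each gap in its index set. In our matrix, a principal minor on $m-1$ consecutive indices equals $\sin mt/\sin t$. So every minor of $T(f_t)$ either vanishes identically in $t$ or has the form
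\[ \mu(t)=\prod_s\frac{\sin m_st}{\sin t},\qquad m_s\geq1. \]

Such a function is positive near $t=0$. Its zeros in $(0,\pi)$ are rational multiples of $\pi$. At $t=\pi l/q$, with $l/q$ in lowest terms, the multiplicity is the number of $m_s$ divisible by $q$, which does not depend on $l$. Hence, if $\mu$ changes sign in $(0,\pi)$, its first change of sign occurs at a point $\pi/q$ with $q$ an integer.

Suppose that (a) holds and (b) fails. Then $\pi/(q+1)<\theta<\pi/q$ for some integer $q\geq1$. Every minor in the family is nonnegative for $0<t\leq\theta$, and so, by the previous paragraph, for $0<t<\pi/q$. Any $t\in(\theta,\pi/q)$ now contradicts (a).
\end{proof}

The complement of the forbidden sector in Theorem~\ref{HKK} has half-angle $\pi-\pi/M$, which exceeds $\pi/2$ when $M\geq3$. By Theorem~\ref{only}, the failure of the converse observed in \cite{HKK} cannot be repaired by choosing different Toeplitz minors. Among the closed sectors about the negative axis, those that admit an exact criterion of this kind are the half-line of Theorem~\ref{AESW} and the sectors $\Sbar_2,\Sbar_3,\Sbar_4,\ldots$ of Theorem~\ref{mainTN}.

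\begin{thebibliography}{99}

\bibitem{AGT} M. Adm, J. Garloff, M. Tyaglov, Total nonnegativity of finite Hurwitz matrices and root location of polynomials, \emph{J. Math. Anal. Appl.} 467 (2018), 148--170.

\bibitem{ASW} M. Aissen, I. J. Schoenberg, A. M. Whitney, On the generating functions of totally positive sequences I, \emph{J. Analyse Math.} 2 (1952), 93--103.

\bibitem{ABJ} B. D. O. Anderson, N. K. Bose, E. I. Jury, A simple test for zeros of a complex polynomial in a sector, \emph{IEEE Trans. Automat. Control} 19 (1974), 437--438.

\bibitem{Asner} B. A. Asner, Jr., On the total nonnegativity of the Hurwitz matrix, \emph{SIAM J. Appl. Math.} 18 (1970), 407--414.

\bibitem{AW} C. A. Athanasiadis, D. G. Wagner, Veronese sections and interlacing matrices of polynomials and formal power series, arXiv:2404.12989.

\bibitem{Boas} R. P. Boas, \emph{Entire Functions}, Academic Press, New York, 1954.

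\bibitem{Dy14} A. Dyachenko, Total nonnegativity of infinite Hurwitz matrices of entire and meromorphic functions, \emph{Complex Anal. Oper. Theory} 8 (2014), 1097--1127.

\bibitem{Dy16} A. Dyachenko, Hurwitz matrices of doubly infinite series, arXiv:1608.04440.

\bibitem{Edrei} A. Edrei, On the generating functions of totally positive sequences II, \emph{J. Analyse Math.} 2 (1952), 104--109.

\bibitem{GS} T. N. T. Goodman, Q. Sun, Total positivity and refinable functions with general dilation, \emph{Appl. Comput. Harmon. Anal.} 16 (2004), 69--89.

\bibitem{HKK} O. Holtz, S. Khrushchev, O. Kushel, Generalized Hurwitz matrices, generalized Euclidean algorithm, and forbidden sectors of the complex plane, \emph{Comput. Methods Funct. Theory} 16 (2016), 395--431; arXiv:1506.07379.

\bibitem{HT} O. Holtz, M. Tyaglov, Structured matrices, continued fractions, and root localization of polynomials, \emph{SIAM Rev.} 54 (2012), 421--509.

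\bibitem{Hurwitz} A. Hurwitz, Ueber die Bedingungen, unter welchen eine Gleichung nur Wurzeln mit negativen reellen Theilen besitzt, \emph{Math. Ann.} 46 (1895), 273--284.

\bibitem{Karp} S. N. Karp, Zero-free sector of the Wronski map on the totally nonnegative Grassmannian, arXiv:2508.18478.

\bibitem{Kemperman} J. H. B. Kemperman, A Hurwitz matrix is totally positive, \emph{SIAM J. Math. Anal.} 13 (1982), 331--341.

\bibitem{Macdonald} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Marden} M. Marden, \emph{Geometry of Polynomials}, 2nd ed., American Mathematical Society, Providence, 1966.

\bibitem{Obr} N. Obreshkoff, Sur un probl\`eme de Laguerre, \emph{C. R. Acad. Sci. Paris} 177 (1923), 102--104.

\bibitem{Orlando} L. Orlando, Sul problema di Hurwitz relativo alle parti reali delle radici di un'equazione algebrica, \emph{Math. Ann.} 71 (1911), 233--245.

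\bibitem{Pinkus} A. Pinkus, \emph{Totally Positive Matrices}, Cambridge University Press, 2010.

\bibitem{Routh} E. J. Routh, \emph{A Treatise on the Stability of a Given State of Motion}, Macmillan, London, 1877.

\bibitem{Sch36} I. J. Schoenberg, Extensions of theorems of Descartes and Laguerre to the complex domain, \emph{Duke Math. J.} 2 (1936), 84--94.

\bibitem{Sch55a} I. J. Schoenberg, A note on multiply positive sequences and the Descartes rule of signs, \emph{Rend. Circ. Mat. Palermo} (2) 4 (1955), 123--131.

\bibitem{Sch55b} I. J. Schoenberg, On the zeros of the generating functions of multiply positive sequences and functions, \emph{Ann. of Math.} (2) 62 (1955), 447--471.

\bibitem{Whitney} A. M. Whitney, A reduction theorem for totally positive matrices, \emph{J. Analyse Math.} 2 (1952), 88--92.

\end{thebibliography}

\end{document}
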